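\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\title{Regular models of minimally wild abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a complete discretely valued field with perfect residue field of characteristic $p$. We prove that $A$ has a projective regular model with strict normal crossings whenever $p>g+1$. More generally, for odd $p$ this holds in any dimension if the wild inertia invariants of the Tate module have codimension less than $2(p-1)$. Earlier results in arbitrary dimension require tame ramification, which is automatic only for $p>2g+1$. The proof uses at most two weighted blow-ups to turn the fixed scheme of wild inertia on a Mumford--K\"unnemann model into a Cartier divisor. The quotient can then be resolved by torification.
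\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation} Throughout, $\cO_K$ is a complete discrete valuation ring with fraction field $K$ and perfect residue field of characteristic $p>0$. We write $P_K$ for the wild inertia group of $K$, and $\ell$ for an odd prime other than $p$. For an abelian variety $A$ over $K$ with rational Tate module $V_\ell A$, we put
$$\rho(A)=\dim V_\ell A-\dim\,(V_\ell A)^{P_K}.$$
Thus $A$ is tamely ramified exactly when $\rho(A)=0$.

\subsection{Question} Does every abelian variety $A$ over $K$ have a projective regular model over $\cO_K$? This is a case of resolution of singularities in dimension $g+1$, where $g=\dim A$. It is classical for $g=1$, and for $g=2$ the theorem of Cossart--Piltant \cite{CP} provides a proper regular model. In arbitrary dimension, K\"unnemann \cite[Theorem 3.5]{Ku} gave a positive answer when $A$ has semi-abelian reduction. Bellardini--Smeets \cite{BS} extended this to tamely ramified $A$, and hence to all $A$ when $p>2g+1$, by constructing a log smooth model.

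Log smooth models cannot take us further: by Nakayama \cite[Corollary 0.1.1]{Nak}, no proper one exists if $\rho(A)>0$. One can still take a good model over a Galois extension and divide by the Galois group, but this produces wild quotient singularities. For $g\geq 3$ we know of no general existence theorem in this situation.

\subsection{Results} The integer $\rho(A)$ is a multiple of $p-1$ (see the proof of Lemma \ref{setup}). We call $A$ \emph{minimally wild} if $\rho(A)=p-1$.

\begin{exem} Let $p$ be odd and let $\pi_K$ be a uniformizer of $K$. The Jacobian of $y^2=x^p-\pi_Kx-\pi_K$ has dimension $(p-1)/2$, and its $2$-torsion generates a wildly ramified extension. So it is minimally wild. Taking products with tame abelian varieties gives examples in every dimension $g$ with $p\leq 2g+1$. \end{exem}

We answer the question for all minimally wild abelian varieties. There is no restriction on the dimension, the potential toric rank, the conductor or the characteristic of $K$.

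\begin{theo}\label{main} Suppose that $p$ is odd, and let $A$ be an abelian variety over $K$ with $\rho(A)<2(p-1)$. Then $A$ has a flat, projective, regular model over $\cO_K$ whose reduced special fibre is a strict normal crossings divisor. \end{theo}

\begin{coro} Every abelian variety of dimension $g\geq 1$ over $K$ has such a model if $p>g+1$. In particular, every abelian threefold has one if $p\geq 5$. \end{coro}

\begin{proof} The prime $p$ is odd, and $\rho(A)\leq 2g<2(p-1)$. \end{proof}

We do not treat the case $\rho(A)\geq 2(p-1)$, where the question remains open.

\begin{rema} Wild inertia acts on a minimally wild abelian variety through a group $\langle\sigma\rangle$ of order $p$. Kir\'aly--L\"utkebohmert \cite{KL} showed that the quotient of a regular scheme by such a group is regular when the fixed scheme is a Cartier divisor. We prove a logarithmic variant in the appendix. For \emph{linear} actions over a field, blow-ups with weights increasing along the Jordan blocks were used by Posva--R\"osler--Yasuda \cite{PRY} for $\alpha_p$, and by Fan--Li \cite{FL} for $\mathbf{Z}/p$ in combination with \cite{KL}.

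Our action is not linear, and it moves the base. Its fixed scheme can be non-reduced, which forces the weights $\frac12,\frac32,\dots,\frac{p-2}{2}$, and one blow-up need not suffice. The main point (Propositions \ref{reduced} and \ref{nonreduced}) is that the group law controls what is left after an optimal first blow-up, so that a second one always finishes the job. \end{rema}

\subsection{Conventions} An $\cO_K$-scheme is called \emph{toroidal} if its special fibre defines a log regular log structure in the Zariski topology \cite{Kato}. For an automorphism $\sigma$ we write $\delta=\sigma-1$ on functions. On a $\sigma$-stable affine open, the ideal of the \emph{fixed scheme} is generated by the image of $\delta$.

We use weighted blow-ups in the form given by W\l odarczyk \cite{Wl}. Let $t$ be a function on a scheme $W$. Let $(J_a)_{a\in\mathbf{Z}}$ be a finitely generated, decreasing, multiplicative filtration by ideals, with $J_0=\cO_W$ and $t\in J_1$. The \emph{weighted blow-up} $W^+$ is obtained from $\Spec_W\bigoplus_a J_as^{-a}$ by removing the common zeros of the summands with $a>0$. On $W^+$ we have $t=st'$. The group $\Gm$ acts with finite stabilizers, the quotient is projective over $W$, and $W^+=W\times\Gm$ over the locus $t\neq0$.

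\section{Proof of the main result}

By \cite{BS} we may assume that $0<\rho(A)<2(p-1)$. Put $n=(p-1)/2$.

Let $L$ be a finite unramified extension of $K(A[\ell])$ which is Galois over $K$, with group $\Gamma$ and residue field $k$. Then $A_L$ has semi-abelian reduction \cite[4.7]{SGA}. Its Raynaud extension \cite[II, \S1]{FC} is an extension of an abelian scheme $B$ over $\cO_L$ by a torus, which we may assume to be split. Let $X$ be the character group of this torus and $Y$ the period lattice. The group $\Gamma$ acts on all of these data. Its action on $B$ is semilinear.

\begin{lemm}\label{setup} The wild inertia subgroup of $\Gamma$ is generated by an element $\sigma$ of order $p$. It acts trivially on $X$ and $Y$. Its eigenvalues on $V_\ell(B_k)$ other than $1$ are the primitive $p$-th roots of unity, each with multiplicity one. \end{lemm}

\begin{proof} The kernel of $\mathrm{GL}(T_\ell A)\to\mathrm{GL}(A[\ell])$ is a pro-$\ell$ group, so the subgroup in question is the image of $P_K$ in $\mathrm{GL}(V_\ell A)$. Its character is rational \cite[4.3]{SGA}. The number of Galois conjugates of a non-trivial irreducible character of a $p$-group is divisible by $p-1$. Their degrees add up to at least $p(p-1)$, unless the character is linear of order $p$. Hence the non-trivial part of $V_\ell A$ consists of the conjugates of a single character of order $p$, each occurring once.

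Now $V_\ell A$ has a filtration with graded pieces $\mathrm{Hom}(X,\mathbf{Q}_\ell(1))$, $V_\ell(B_k)$ and $Y\otimes\mathbf{Q}_\ell$, and a polarization of $A$ identifies $Y\otimes\mathbf{Q}$ with $X\otimes\mathbf{Q}$. A non-trivial action on these lattices would give $\rho(A)\geq2(p-1)$. \end{proof}

Choose a uniformizer $\pi$ of $L$, and let $m\geq1$ be the valuation of $\sigma(\pi)/\pi-1$. It will be useful to have an invariant equation for the special fibre. So we set $N=p!$, $M=Nm$ and
$$S=\Spec\cO_L[t,u^{\pm1}]/(ut^N-\pi).$$
This is a regular scheme, and the divisor $t=0$ is $\Spec k[u^{\pm1}]$. An element $\gamma\in\Gamma$ acts by $\gamma(t)=t$ and $\gamma(u)=u\gamma(\pi)/\pi$. Consequently \emph{the stabilizer in $\Gamma$ of any geometric point of $S$ lies in $\langle\sigma\rangle$}. There is a commuting action of $\Gm$, with weights $1$ on $t$ and $-N$ on $u$, and $S/\Gm=\Spec\cO_L$. We have
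\begin{equation}\label{base}
\delta(\cO_S)\subset t^M\cO_S,\qquad \delta(u)\in t^M\cO_S^\times,\qquad p\in t^{(p-1)M}\cO_S.
\end{equation}
The last relation is the usual bound on $m$ \cite[IV, \S2, Exercise 3]{Serre}. Finally, put $\Lambda=B(\cO_L)^\sigma$. The following result will be proved in \S\ref{core}.

\begin{theo}\label{key} After a finite unramified extension of $L$, there is a morphism $\cY\to B_S$, composed of $r\in\{1,2\}$ weighted blow-ups, with these properties.
\begin{enumerate}
\item Each filtration used consists of ideals containing powers of $t$. It is stable under $\Gamma$, under translation by $\Lambda$, and under the copies of $\Gm$ already acting. Thus $\bT\times\Gamma$ acts on $\cY$, where $\bT=\Gm^{r+1}$.
\item The scheme $\cY$ is regular. In the factorization $t=t_0\cdots t_r$ given by the blow-ups, the $\Gamma$-invariant functions $t_i$ define regular divisors which cross normally.
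\item The fixed scheme of $\sigma$ on $\cY$ is defined by a monomial $\varpi$ in the $t_i$ which divides $t^M$.
\end{enumerate}
\end{theo}

To pass from $B$ to $A$, we use Mumford's construction in K\"unnemann's equivariant form \cite[\S3]{Ku}. Its application to a ramified Galois group is explained in \cite[\S2]{BS}; that step makes no use of tameness. Choose a smooth, $(Y\rtimes\Gamma)$-admissible decomposition $\Sigma$ of the cone $(X^\vee_{\mathbf{R}}\times\mathbf{R}_{>0})\cup\{0\}$ with a polarization function, as in \cite[Proposition 3.3]{Ku}. By taking it to refine a barycentric subdivision, we arrange that
\begin{equation}\label{rays}
\text{distinct rays of a cone of $\Sigma$ are never conjugate under $Y\rtimes\Gamma$.}
\end{equation}
The construction provides the following objects.

\begin{itemize}
\item A toric bundle $\widetilde{\cP}\to B$, which is flat and log smooth for the log structures given by the special fibres. It is covered by charts
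$$U_\tau=\Spec_B\textstyle\sum_{(\chi,a)\in\tau^\vee\cap(X\oplus\mathbf{Z})}\pi^a\cO_\chi\qquad(\tau\in\Sigma),$$
where the $\cO_\chi$ are the line bundles on $B$ which define the Raynaud extension. The group $Y\rtimes\Gamma$ acts on $\widetilde{\cP}$. The action of $Y$ covers translations of $B$, given by a $\Gamma$-equivariant homomorphism $Y\to B(\cO_L)$.
\item A $\Gamma$-equivariant projective model $\cP$ of $A_L$, whose $\pi$-adic completion is the quotient by $Y$ of that of $\widetilde{\cP}$.
\end{itemize}
By \eqref{rays}, the completions of the $U_\tau$ form an open cover of the completion of $\cP$. By Lemma \ref{setup}, $\sigma$ preserves each $U_\tau$ and each $\cO_\chi$, and $Y$ acts on $B$ through $\Lambda$.

By flatness, $\cY\times_B\widetilde{\cP}\to\widetilde{\cP}_S$ is the composition of the weighted blow-ups along the pulled back filtrations. These are $Y$-stable and consist of $t$-adically open ideals. They therefore descend, one after the other, and define a sequence of weighted blow-ups of $\cP_S$. Let $\cW$ be the normalization of the resulting scheme.

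The group $\bT\times\Gamma$ acts on $\cW$. The generic fibre is $A_L\times\bT$, with $\Gamma$ acting on the first factor only. Up to normalization, $[\cW/\bT]$ is obtained from $\cP$ by a root construction and stack-theoretic weighted blow-ups. So there is an affine quotient map $\cW\to\cW/\bT$, and $\cW/\bT$ is a projective model of $A_L$.

\begin{prop}\label{toroidal} The scheme $\cW/\Gamma$ is toroidal. \end{prop}

\begin{proof} All our schemes are excellent. Thus the completion of $\cW$ along its special fibre is covered, $\sigma$-equivariantly, by the completions of the normalizations $\cW_\tau$ of $\cY\times_BU_\tau$. The fibre product of $\cY$ and $U_\tau$ in fs log schemes is log smooth over $\cY$. It is therefore log regular and normal \cite[8.2, 4.1]{Kato}, so it equals $\cW_\tau$. In particular $\cW$ is toroidal. Locally over $\cY$, both the structure sheaf and the log structure of $\cW_\tau$ are generated by Laurent monomials $t_0^{a_0}\cdots t_r^{a_r}\theta_\chi$, where $\theta_\chi$ is a local generator of $\cO_\chi$.

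Let $y\in\cY$ be a point where $\varpi$ vanishes. The unit $\sigma(\theta_\chi)/\theta_\chi$ of $\cO_{\cY,y}$ has norm $1$, and $\varpi^{p-1}$ divides $p$ by \eqref{base}. Lemma B of the appendix shows that this unit is congruent to $1$ modulo $\varpi$. Hence $\sigma(z)/z\equiv1$ modulo $\varpi$ for each of the above monomials $z$, and the fixed scheme of $\sigma$ on $\cW$ is again defined by $\varpi$. By Lemma A, the quotient $\cW/\sigma$ is toroidal at the images of the fixed points.

Elsewhere $\sigma$ acts freely. Moreover $\Gamma/\langle\sigma\rangle$ acts freely on $\cW/\sigma$, since $\cW$ maps to $S$. Log regularity descends along \'etale covers, so it remains to see that these free quotients have charts in the Zariski topology. The components of the special fibre through a point of $\cW_\tau$ are indexed by distinct pairs $(i,\lambda)$, with $0\leq i\leq r$ and $\lambda$ a ray of $\tau$. By \eqref{rays}, no two of them are conjugate on $\cW$. Hence any germ of a Cartier divisor supported in the special fibre extends to an invariant Cartier divisor near the orbit. This divisor descends to a free quotient, which gives the required charts. \end{proof}

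The last ingredient is the torification theorem of Abramovich--Temkin \cite[Theorems 1.1.2 and 1.1.3]{AT}, in the following special case. Let a split torus $\bT$ act on a toroidal $\cO_K$-scheme $W$, with an affine quotient map $W\to W/\bT$. Suppose that the action is free on the generic fibre, and that it is \emph{simple}: the stabilizer of each point $x$ acts trivially on the monoid $\overline{\mathcal{M}}_{W,x}$. Then $W/\bT$ has a blow-up which is toroidal and has the same generic fibre.

\begin{proof}[End of proof of Theorem \ref{main}] We apply this to $W=\cW/\Gamma$. Its generic fibre is $A\times\bT$, and $W/\bT=(\cW/\bT)/\Gamma$ is a projective model of $A$ over $\cO_K$. As $\bT$ is connected, it preserves every component of the special fibre, so the action is simple. We obtain a projective toroidal model of $A$. Log blow-ups turn it into a projective regular model with strict normal crossings, without changing the generic fibre (\cite[10.4]{Kato}, \cite[\S5]{Niz}). \end{proof}

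\section{Proof of Theorem \ref{key}}\label{core}

We replace $L$ by the completion of its maximal unramified extension, and $\Gamma$ by the group of continuous $K$-automorphisms of this field. This is harmless. Finitely generated filtrations by $t$-adically open ideals are defined over a finite unramified extension, and the properties in the theorem descend. So $k$ is now algebraically closed. Let $\cO$ be the local ring of $S$ at the generic point of $t=0$. It is a discrete valuation ring with uniformizer $t$ and residue field $\kappa=k(u)$.

A \emph{symmetry} is an automorphism of $B_S$ composed of elements of $\Gamma$, translations by $\Lambda$, and \emph{scalings} $(t,u)\mapsto(\lambda t,\lambda^{-N}u)$ with $\lambda\in(\cO_L^\sigma)^\times$. Symmetries normalize $\langle\sigma\rangle$ and preserve the ideal $(t)$.

\subsection{Cyclic models} Let $0\leq e\leq M$. A \emph{model of depth $e$} is a smooth separated group scheme $\cG$ of finite type over $\cO$, with the same generic fibre as $B_\cO$ and with connected special fibre $G$, such that $\Lambda\subset\cG(\cO)$, the action of $\sigma$ extends to $\cG$, and $\sigma$ is the identity modulo $t^e$. We then put $D=t^{-e}\delta$, so that
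\begin{equation}\label{leibniz}
D(t)=0,\qquad D(\varphi\psi)=D(\varphi)\psi+\varphi D(\psi)+t^eD(\varphi)D(\psi).
\end{equation}

Suppose that $e<M$. By \eqref{base}, $D$ induces a $\kappa$-linear operator on functions on $G$. Its image generates the ideal of a closed subscheme $H\subset G$, which contains the reduction of $\Lambda$. This subscheme is a subgroup. Indeed, for $e=0$ it is the kernel of $\sigma-1$. For $e>0$, the automorphism $\sigma$ is $\cO$-linear modulo $t^{e+1}$. So $D$ is the vector field attached to a homomorphism $G\to\operatorname{Lie}G$, and $H$ is its kernel. Expanding $(1+t^eD)^p=1$ and using \eqref{base}, we also find that
$$D^p=0\quad\text{on }G.$$

We call $\cG$ \emph{cyclic} if $e<M$ and the following two conditions hold.
\begin{itemize}
\item $Z=H_{\mathrm{red}}$ is an abelian subvariety of $G$ of codimension $n$, and the reduction of $\Lambda$ is dense in $Z$.
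\item The maximal ideal of the local ring $\cO_{G,Z}$ at the generic point of $Z$ is generated by $x,Dx,\dots,D^{n-1}x$ for some $x$. Such an $x$ is called a \emph{generator}.
\end{itemize}
For a cyclic model we put
$$c=\begin{cases}1&\text{if }H=Z,\\ 1/2&\text{if }H\neq Z,\end{cases}\qquad c_i=c+i-1\quad(1\leq i\leq n).$$
Note that $c_n+1\leq pc$, with equality if $c=1/2$. For $\alpha\in\mathbf{N}^n$ we write $\|\alpha\|=\sum c_i\alpha_i$.

\begin{lemm}\label{start} The model $B_\cO$ of depth $0$ is cyclic. The abelian variety $Z$ comes from a subvariety $Z_0\subset B_k$, and $\Lambda\to Z_0(k)$ is onto. There is a generator $\xi\in\cO_{B_k,Z_0}$ such that $D^n\xi$ is a unit times $\xi^p$ modulo $(D\xi,\dots,D^{n-1}\xi)$. \end{lemm}

\begin{proof} Let $Z_0$ be the reduced identity component of $\ker(\sigma-1)$ on $B_k$. By Lemma \ref{setup}, the quotient $Q=B_k/Z_0$ has dimension $n$, and $\sigma-1$ is an isogeny of $Q$ of degree $p$. Its differential is nilpotent, so its kernel is infinitesimal of order $p$. This shows that $H_{\mathrm{red}}=(Z_0)_\kappa$. The kernel has a one-dimensional tangent space, so $D$ acts on the cotangent space of $Q$ by a single Jordan block.

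Let $\xi\in\cO_{Q,0}$ lift a cyclic vector. The ideal $(D\xi,\dots,D^n\xi)$ defines the kernel and has colength $p$. This gives the congruence, and we pull $\xi$ back to $B_k$. Finally, if $b\in B(\cO_L)$ lifts $\bar b\in Z_0(k)$, then $\sum_i\sigma^i(b)\in\Lambda$ lifts $p\bar b$, and $Z_0(k)$ is divisible. \end{proof}

The next lemma says that the group law excludes non-linear terms of small weight.

\begin{lemm}\label{weights} Let $\cG$ be cyclic, with generator $x$. Let $F$ be the monomial filtration of $\cO_{G,Z}$ in which $D^{i-1}x$ has weight $c_i$. Then $D(F_a)\subset F_{a+1}$ for all $a\geq0$. \end{lemm}

\begin{proof} The operator $D$ descends to $Q=G/Z$. Let $\fm$ be the maximal ideal of $\cO_{Q,0}$. Since a generator exists, $D$ acts on $\fm/\fm^2$ by a single nilpotent Jordan block.

Symmetric polynomial $2$-cocycles of degree less than $p$ are coboundaries, so the formal group law of $Q$ is additive modulo terms of degree $p$ in suitable coordinates \cite{Laz}. Hence the primitive elements of $\fm/\fm^p$ form a subspace which maps isomorphically onto $\fm/\fm^2$. This subspace is $D$-stable, because $D$ is compatible with the group law. Choose $\xi_1\in\fm$ lifting a cyclic vector in it, and put $\xi_i=D^{i-1}\xi_1$. Then $D\xi_n\in\fm^p$.

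The $\xi_i$ pull back to regular parameters of $\cO_{G,Z}$. Let $F'$ be the monomial filtration giving them the weights $c_i$. Then $D\xi_i\in F'_{c_i+1}$ for all $i$, since $pc\geq c_n+1$. The ideal of $H$ is contained in $F'_1$. This is clear if $c=1$. If $c=1/2$, the ideal contains $\xi_2,\dots,\xi_n$ and is not maximal, so it lies in $(\xi_1^2,\xi_2,\dots,\xi_n)\subset F'_1$. Thus $D\varphi\in F'_1$ for every $\varphi$, and \eqref{leibniz} gives $D(F'_a)\subset F'_{a+1}$.

It follows that $D^{i-1}x\in F'_{c_i}$, so $F_a\subset F'_a$. These two ideals have the same colength, and are therefore equal. \end{proof}

\subsection{Increasing the depth} Let $\cG$ be cyclic of depth $e$, and put $R=\cO_{\cG,Z}$. Let $x_1\in R$ lift a generator and put $x_i=D^{i-1}x_1$, so that $t,x_1,\dots,x_n$ are regular parameters. We say that $x_1$ is \emph{good} if
\begin{itemize}
\item for $c=1$, we have $x_1=Dy$ for some $y\in R$;
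\item for $c=1/2$, we have $Dx_n\equiv ax_1^p$ modulo $(t,x_2,\dots,x_n)$, with $a\in R^\times$.
\end{itemize}
Good elements exist if $c=1$. Indeed, the classes of the $Dy$ span the conormal space of $Z$ in $G$, whereas the non-cyclic vectors form a hyperplane. For $c=1/2$ we will only need the model $B_\cO$, where any lift of the generator $\xi$ of Lemma \ref{start} is good.

Fix a good $x_1$. For real $\eps>0$, let $w_\eps$ be the monomial valuation on $R$ with $w_\eps(t)=1$ and $w_\eps(x_i)=c_i\eps$. We call $\eps$ \emph{admissible} if $w=w_\eps$ satisfies
\begin{equation}\label{adm}
w(D\varphi)\geq w(\varphi)+\eps\quad\text{for all }\varphi\in R.
\end{equation}

\begin{lemm}\label{minimal}
\begin{enumerate}
\item The admissible numbers form an interval $(0,\eps_{\max}]$, where $\eps_{\max}$ is rational and $0<\eps_{\max}\leq M-e$.
\item Let $\eps$ be admissible. If $w$ is a non-negative valuation on $R$ which satisfies $w(t)=1$ and \eqref{adm}, then $w\geq w_\eps$. In particular, $w_\eps$ is invariant under every symmetry which acts on $\cG$.
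\end{enumerate}
\end{lemm}

\begin{proof} (1) Choose finitely many $\varphi\in R$ such that the $D\varphi$ generate the same ideal as $D(R)$. By \eqref{leibniz}, admissibility means that $w_\eps(D\varphi)\geq\eps$ for these $\varphi$, and that $w_\eps(Dx_n)\geq(c_n+1)\eps$. Write each of these elements as a finite sum of distinct monomials $t^jx^\alpha$ with unit coefficients. The conditions become finitely many inequalities
\begin{equation}\label{ineq}
j\geq(b-\|\alpha\|)\,\eps,
\end{equation}
where $b=1$ for the monomials of $D\varphi$ and $b=c_n+1$ for those of $Dx_n$. Lemma \ref{weights} shows that $\|\alpha\|\geq b$ whenever $j=0$. So small $\eps$ are admissible. The upper bound follows from $Du\in t^{M-e}R^\times$.

(2) We must show that $w(x_i)\geq c_i\eps$, and by \eqref{adm} it is enough to do so for $i=1$. If $c=1$, this follows from $x_1=Dy$. Let $c=1/2$, and suppose that $w(x_1)=\theta\eps/2$ with $\theta<1$. Then $w(t)>\theta w_\eps(t)$, and $w(x_i)>\theta w_\eps(x_i)$ for $i\geq2$. The element $Dx_n-ax_1^p$ is an $R$-linear combination of monomials of $w_\eps$-value at least $p\eps/2$, each divisible by one of $t,x_2,\dots,x_n$. Its $w$-value therefore exceeds $\theta p\eps/2$. Hence
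$$w(Dx_n)=\theta p\eps/2<\theta\eps/2+n\eps=w(x_1)+n\eps,$$
which contradicts \eqref{adm}.

Condition \eqref{adm} does not depend on the choice of the generator $\sigma$ of $\langle\sigma\rangle$, and neither does $H$. So the inequality just proved applies to the transforms of $w_\eps$ by a symmetry and by its inverse. This gives the invariance. \end{proof}

Now let $\eps$ be an admissible even integer, so that the $c_i\eps$ are integers. Let $J_a\subset\cO_\cG$ be the ideal, cosupported on $Z$, of functions with $w_\eps\geq a$. We define
$$\cG'=\Spec_\cG\textstyle\sum_{a\geq0}t^{-a}J_a,\qquad z_i=x_i/t^{c_i\eps}.$$
We use primes for the objects $G'$, $D'$, $H'$ attached to $\cG'$. Note that $D'z_i=z_{i+1}$ for $i<n$.

\begin{lemm}\label{dilate}
\begin{enumerate}
\item The scheme $\cG'$ is a model of depth $e+\eps$. The homomorphism $G'\to Z$ is a Zariski locally trivial bundle of affine spaces, with generic fibre $\Spec\kappa(Z)[z_1,\dots,z_n]$. If $e+\eps<M$, then $H'\to Z$ is onto.
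\item If $\cG'$ is cyclic with generator $z_1$ and with the same value of $c$ as $\cG$, then $\eps<\eps_{\max}$.
\end{enumerate}
\end{lemm}

\begin{proof} (1) Near a dense open subset of $Z$, the functions $x_i$ are part of a system of \'etale coordinates over $\cO$, and the $J_a$ are generated by monomials. There $\cG'$ is obtained by adjoining the $z_i$, so it is smooth and has the stated special fibre. By Lemma \ref{minimal}, translations by $\Lambda$ act on $\cG'$. The translates of our open subset cover $Z$, so this description holds everywhere. By \eqref{adm}, $\sigma$ acts on $\cG'$ and is the identity modulo $t^{e+\eps}$.

Consider the subtraction map $\cG'\times_\cO\cG'\to\cG$. Its source is smooth with irreducible special fibre, and $\sigma$ acts trivially on it modulo $t^{e+\eps}$. The order of vanishing along this special fibre therefore induces a valuation on $R$ which satisfies \eqref{adm}. By Lemma \ref{minimal}, the pullback of $J_a$ is divisible by $t^a$. So subtraction lifts, uniquely, to $\cG'$. Restricting to the diagonal and using flat descent, we see that the zero section lifts as well. Thus $\cG'$ is a group scheme, and $\Lambda\subset\cG'(\cO)$. If $e+\eps<M$, the image of $H'$ is a closed subgroup of $Z$ containing the reduction of $\Lambda$, so it is all of $Z$.

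(2) The monomials for which \eqref{ineq} is an equality are exactly those which survive in $D'\varphi$ or $D'z_n$ on $G'$. Lemma \ref{weights}, applied to $\cG'$, shows that they satisfy $\|\alpha\|\geq b$. So all the inequalities \eqref{ineq} persist when $\eps$ is increased slightly. \end{proof}

\subsection{The maximal depth} When $H$ is reduced, we can reach depth $M$ in a single step.

\begin{prop}\label{reduced} Let $\cG$ be cyclic of depth $e$ with $c=1$, and let $x_1$ be good. Then $\eps_{\max}=M-e$. \end{prop}

\begin{proof} Suppose not. Replacing $t$ by a root of $t$ multiplies $N$, $M$, $e$ and $\eps_{\max}$ by a common factor. So we may assume that $\eps=\eps_{\max}$ is an even integer, and form $\cG'$. We have $z_i=(D')^iy$, so the generic fibre of $H'\to Z$ is contained in the point $z_1=\dots=z_n=0$. It is not empty by Lemma \ref{dilate}(1). Hence $H'\to Z$ is an isomorphism, and $\cG'$ is cyclic with generator $z_1$ and $c=1$. This contradicts Lemma \ref{dilate}(2). \end{proof}

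When $H$ is not reduced, an optimal first step either reaches depth $M$ or brings us to the reduced case.

\begin{prop}\label{nonreduced} Suppose that $c=1/2$ for $\cG=B_\cO$. Then there are a good $x_1$ and an admissible even integer $\eps$ such that either $\eps=M$, or $\cG'$ is cyclic with $c=1$ and $H'\to Z$ is a purely inseparable isogeny. \end{prop}

\begin{proof} We only consider lifts $x_1$ of $\xi$ which lie in $R_0=\cO_{B,Z_0}$. In the proof of Lemma \ref{minimal}(1) we may take the elements $\varphi$ to be $u$ and elements of $R_0$, and we may expand inside $R_0$ in the parameters $\pi=ut^N,x_1,\dots,x_n$. Hence $\eps_{\max}$ equals $M$ or $2Nj/d$, with $j\geq1$ and $1\leq d\leq p$. As $N=p!$, it is an even integer. Choose $x_1$ such that $\eps=\eps_{\max}$ is as large as possible, and assume that $\eps<M$.

\emph{The kernel $C$ of $H'\to Z$.} We work in $\kappa(Z)[z_1,\dots,z_n]$. A monomial $z^\alpha$ of $D'z_n$ satisfies $\|\alpha\|\leq p/2$, and $z_1^p$ occurs because $x_1$ is good. So $D'z_n$ is congruent modulo $(z_2,\dots,z_n)$ to a polynomial $f(z_1)$ of degree $p$. Similarly, for $\varphi\in\kappa(Z)$, the monomials of $D'\varphi$ satisfy $\|\alpha\|\leq1$. So $D'\varphi$ is a polynomial in $z_1$ of degree at most $2$.

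The ideal of $H'$ contains $(z_2,\dots,z_n,f)$, and hence $C$ is finite of order at most $p$. It lies in the kernel of $G'\to Z$. That kernel is an affine space, so it has no non-trivial characters over $\bar\kappa$ and is unipotent. Thus $C$ has order $1$ or $p$.

Suppose that the order is $p$. Then the ideal of $H'$ equals $(z_2,\dots,z_n,f)$. It contains $D'\varphi$, and $p>2$, so $D'$ vanishes on $\kappa(Z)$. At a point $(\beta,0,\dots,0)$ with $f(\beta)=0$, the linear part of $D'$ is a companion matrix with determinant $\pm f'(\beta)$. It is nilpotent since $(D')^p=0$, so $f'(\beta)=0$. Therefore $C$ is not \'etale. In both cases, then, $C$ is infinitesimal and $H'\to Z$ is a finite homeomorphism.

\emph{First case: $C$ has order $p$ and $H'$ is smooth.} Then $H'$ is an abelian variety. At its generic point, its ideal is generated by $D'z_1,\dots,(D')^nz_1$. So $\cG'$ is cyclic with generator $D'z_1$ and $c=1$.

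\emph{Second case: $C$ is trivial or $H'$ is not smooth.} Then $(H'_{\bar\kappa})_{\mathrm{red}}\to Z_{\bar\kappa}$ is an isogeny with trivial kernel. So $H'\to Z$ has a homomorphic section over $\bar\kappa$. Such a section is unique after any base change, because an abelian scheme has no non-zero homomorphism to $C$. It therefore descends to $\kappa$, and its image is $H'_{\mathrm{red}}$.

Generically the section is given by $z_1=h$ and $z_2=\dots=z_n=0$, for some $h\in\kappa(Z)=k(Z_0)(u)$. By uniqueness it is stable under scalings, so $h(\lambda^{-N}u)=\lambda^{-\eps/2}h(u)$ for all $\lambda\in k^\times$. If $h\neq0$, this forces $h=h_0u^j$ with $h_0\in k(Z_0)$ and $Nj=\eps/2$. In that event, lift $h_0$ to $R_0$ and replace $x_1$ by $x_1-\pi^jh_0$, which is another lift of $\xi$. By \eqref{adm}, the new $x_i$ have values at least $c_i\eps$ for the old valuation. Comparing colengths, we see that $w_\eps$ is unchanged. So $\cG'$ is unchanged and $\eps$ is still admissible. By our choice of $\eps$, it is still equal to $\eps_{\max}$.

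Now $z_1$ vanishes on the section, and so do $z_2,\dots,z_n$, which lie in the image of $D'$. Thus $\cG'$ is cyclic with generator $z_1$. Lemma \ref{dilate}(2) excludes $c=1/2$ for $\cG'$. \end{proof}

\subsection{The blow-ups} We can now assemble these steps over $S$.

\begin{proof}[End of proof of Theorem \ref{key}] Start with $\cG=B_\cO$. If $c=1$, take a good $x_1$ and $\eps=M$, as allowed by Proposition \ref{reduced}. Otherwise take $x_1$ and $\eps$ from Proposition \ref{nonreduced}. The fixed locus of $\sigma$ on $B_S$ is $Z_S=Z_0\times\Spec k[u^{\pm1}]$. The valuation $w_\eps$ defines ideals $J_a$ on $B_S$, cosupported on $Z_S$. They are stable under all symmetries. Stability under scalings implies stability under $\Gm$, since $k$ is infinite. The symmetries act transitively on the closed points of $Z_S$, so local properties need only be checked near its generic point.

In particular the filtration is finitely generated, and its weighted blow-up $\cY_1$ is locally given by
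$$t=st',\qquad x_i=s^{c_i\eps}\tilde z_i,\qquad(t',\tilde z_1,\dots,\tilde z_n)\neq0.$$
So $\cY_1$ is regular, and $s$ and $t'$ define regular divisors which cross normally. By \eqref{adm}, the operator $D^+=s^{-\eps}D$ preserves regular functions.

We claim that the image of $D^+$ generates the unit ideal along $t'=0$. Where $s\neq0$, we are over the complement of $Z_S$ and this is clear. Consider a common zero on $s=t'=0$. There $\tilde z_i=D^+\tilde z_{i-1}$ vanishes for $i\geq2$. So does $\tilde z_1$: if $c=1$ it equals $D^+y$, and if $c=1/2$ we have $D^+\tilde z_n\equiv a\tilde z_1^p$ modulo $(t',\tilde z_2,\dots,\tilde z_n)$. But such points were removed from $\cY_1$, and the claim follows.

The open subset $t'\neq0$ is $\cG'_S\times\Gm$, where $\cG'_S=\Spec_{B_S}\sum t^{-a}J_a$ extends $\cG'$. On it $D^+$ is a unit multiple of $D'$. If $\eps=M$, then $D'u$ is a unit. The fixed scheme of $\sigma$ is then defined by $s^M$, and we take $\cY=\cY_1$.

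Otherwise, the zero locus of $D^+$ is $Z'_S\times\Gm$, where $Z'_S\subset\cG'_S$ is the zero locus of $D'$. In particular $Z'_S\times\Gm$ is closed in $\cY_1$. The map $Z'_S\to Z_S$ commutes with the symmetries and is a finite purely inseparable cover over $\kappa$. It is therefore bijective on closed points, and the symmetries act transitively on the closed points of $Z'_S$.

Apply Proposition \ref{reduced} to $\cG'$, with the admissible even integer $M-\eps$. As before we obtain a filtration on $\cG'_S$, cosupported on $Z'_S$ and stable under the symmetries and $\Gm$. Pull it back to $\cG'_S\times\Gm$ and extend it to $\cY_1$ by the unit ideal. Its first step contains $s$. Let $\cY$ be its weighted blow-up, and write $s=s_2s'$ on $\cY$.

The computation above applies again, with $\cG'_S$ in place of $B_S$ and $c=1$, and this time we reach depth $M$. Hence $\cY$ is regular and $t=t's's_2$ has normal crossings. The fixed scheme of $\sigma$ is defined by $\varpi=s^\eps s_2^{M-\eps}=(s')^\eps s_2^M$, which divides $t^M$. \end{proof}

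\section*{Appendix: two lemmas on automorphisms of order $p$}

Here $R$ is a noetherian local domain with residue characteristic $p$, and $\sigma$ is an automorphism of $R$ of order $p$. We fix a non-zero $\sigma$-invariant element $\varpi$ of the maximal ideal. For the trivial log structure, the first lemma is due to Kir\'aly--L\"utkebohmert \cite{KL}.

\begin{lemA} Suppose that $R$ is log regular, with a local chart $\mathsf{Q}\to R$ by a sharp fs monoid. Suppose that $\delta(R)$ generates the ideal $\varpi R$, and that $\sigma(z)/z\in1+\varpi R$ for all $z$ in the image of $\mathsf{Q}$. Then, after multiplication by units, the chart takes values in $R^\sigma$ and makes $R^\sigma$ log regular. \end{lemA}

\begin{proof} Choose $f\in R$ with $\delta f\in\varpi R^\times$. For $0<j<p$ we have $\sigma^jf-f\equiv j\,\delta f$ modulo $\varpi^2$, so $\sigma^jf-f\in\varpi R^\times$. Let $z$ be in the image of $\mathsf{Q}^{\mathrm{gp}}$ and put $I=zR$. Then $\delta(I)\subset\varpi I$. We claim that
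$$I=\textstyle\bigoplus_{i=0}^{p-1}I^\sigma f^i.$$
Write $a\in I$ as $\Phi(f)$, where $\Phi$ is a polynomial of degree $d<p$ over $\mathrm{Frac}(R)^\sigma$. Define $a_0=a$ and $a_j=\delta(a_{j-1})/(\sigma^jf-f)$. These elements lie in $I$, and $a_j$ is the divided difference of $\Phi$ at $f,\sigma f,\dots,\sigma^jf$. In particular $a_d$ is the leading coefficient of $\Phi$, so this coefficient lies in $I^\sigma$. Subtracting $a_df^d$ and using induction on $d$ proves the claim.

For $z=1$, the claim shows that $R$ is free over $R^\sigma$. In general it shows that $I$ has an invariant generator. Applying this to a basis of $\mathsf{Q}^{\mathrm{gp}}$ gives a chart $\mathsf{Q}\to R^\sigma$. Let $\mathfrak{a}\subset R^\sigma$ be the ideal generated by the images of the non-zero elements of $\mathsf{Q}$. The regular ring $R/\mathfrak{a}R$ is finite and free over $R^\sigma/\mathfrak{a}$. So the latter is regular, and $\dim R^\sigma=\dim R^\sigma/\mathfrak{a}+\operatorname{rank}\mathsf{Q}^{\mathrm{gp}}$. This is the definition of log regularity. \end{proof}

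\begin{lemB} Suppose that $R$ is regular and that $\varpi$ is a product of $\sigma$-invariant prime elements. Suppose that $\delta(R)\subset\varpi R$ and $p\in\varpi^{p-1}R$. Then every element of $R$ of norm $1$ lies in $1+\varpi R$. \end{lemB}

\begin{proof} Let $v$ be the valuation attached to one of the prime factors of $\varpi$, and put $e=v(\varpi)$. Then $v(\delta\varphi)\geq v(\varphi)+e$ for all $\varphi\in R$. The trace $\sum_i\sigma^i$ is congruent to $\delta^{p-1}$ modulo $p\mathbf{Z}[\delta]$, so it raises $v$ by at least $(p-1)e$.

Let $1+z$ have norm $1$. Expanding the product $\prod_i(1+\sigma^iz)$ and grouping its terms into orbits gives $\mathrm{Nm}(z)+\mathrm{Tr}(z\psi)=0$ for some $\psi\in R$. Hence $p\,v(z)\geq v(z)+(p-1)e$, that is, $v(z)\geq e$. \end{proof}

\end{document}
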